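\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\R{\mathbb{R}}
\def\E{{\sf E}}
\def\T{^{\sf T}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Det{{\rm Det}}
\def\tr{{\rm tr}}
\def\dist{{\rm dist}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}

\title{Finiteness of the ortho-homomorphism measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy constructed a Markovian measure on the
homomorphisms of a $d$-sparse graph into the orthogonality graph on $S^{d-1}$.
It defines a random homomorphism only if it is finite. We prove that it is
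finite for all $k$-sparse graphs if and only if $d>2k-2\sqrt k$. For graphs
without $4$-cycles it is finite whenever it is defined, and in dimension $4$ the
cube is the only connected graph for which it is infinite. We also prove that
for every bipartite graph its total mass is at least $1$, which is Sidorenko's
inequality for the orthogonality graph.
\end{abstract}

\section{Introduction}

An {\it ortho-homomorphism} of a finite simple graph $G=(V,E)$ in dimension $d$
assigns unit vectors in $\R^d$ to the nodes so that adjacent nodes get
orthogonal vectors. It is thus a homomorphism into the orthogonality graph $H_d$
on $S^{d-1}$. The graph $G$ is {\it $k$-sparse} if it has no subgraph $K_{a,b}$
with $a,b\ge1$ and $a+b>k$. By a theorem of Lov\'asz, Saks and Schrijver
\cite{LSS}, the $d$-sparse graphs are exactly those having an ortho-homomorphism
in {\it general position}, meaning that any $d$ of the vectors are linearly
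independent.

The main theorem of Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS1} provides,
for every $d$-sparse graph, a nonzero Radon measure $\varphi_G$ on these maps
with a Markovian conditioning. Its total mass $t(G,d)$ serves as the density of
$G$ in $H_d$. To obtain a {\it random} ortho-homomorphism one needs
$t(G,d)<\infty$, and this can fail: it does for the cube in dimension $4$. The
problem of deciding finiteness is posed in \cite{KLS1}. Our main result
determines how much sparsity turns the Radon measure into a probability measure.

\begin{theorem}\label{THM:SPARSE}
Let $d\ge k\ge3$. Then $t(G,d)$ is finite for every $k$-sparse graph $G$ if and
only if $d>2k-2\sqrt k$.
\end{theorem}

If common neighborhoods are small, a much lower dimension is enough. For node
weights $(a_v)$ we write $a(S)=\sum_{v\in S}a_v$.

\begin{theorem}\label{THM:CODEG}
Suppose that all degrees of $G$ are less than $d$, and that there are weights
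$a_v>0$ such that
\begin{equation}\label{EQ:CODEG}
a\big(N(v)\cap N(w)\big)\le (d-\deg v)\,a_v\qquad\text{for all nodes } v\ne w.
\end{equation}
Then $G$ is $d$-sparse and $t(G,d)$ is finite.
\end{theorem}

Taking all weights equal gives the following.

\begin{corollary}\label{COR:C4}
Let $G$ have maximum degree $\Delta$, and let any two nodes have at most
$\lambda\ge1$ common neighbors. Then $t(G,d)<\infty$ for $d\ge\Delta+\lambda$. In
particular, this holds for every graph if $d\ge2\Delta$, and for every graph
without $4$-cycles if $d\ge\Delta+1$.
\end{corollary}

These bounds are best possible, since $K_{\lambda,\Delta}$ is not $d$-sparse for
$d<\Delta+\lambda$. The first dimension in which a $d$-sparse graph can have
infinite density is $4$, and there we have a complete answer.

\begin{theorem}\label{THM:FOUR}
A $4$-sparse graph $G$ has $t(G,4)=\infty$ if and only if one of its components
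is the $3$-dimensional cube.
\end{theorem}

This settles the specific cases asked about in \cite{KLS1}: the incidence graph of
the Fano plane and the crowns ${\rm Cr}_5$ and ${\rm Cr}_6$ have finite density
in dimension $4$. By Theorem~\ref{THM:SPARSE}, so does the cube ${\rm Cr}_4$ in
dimension $5$. We do not obtain a graph-by-graph characterization for $d\ge5$.

Finally, \cite{KLS1} derives $t(G,d)\ge1$ for those bipartite graphs that satisfy
Sidorenko's conjecture, and asks for an unconditional proof. A counterexample to
the conjecture has since been given \cite{OAI}, but the inequality for $H_d$ is
true.

\begin{theorem}\label{THM:SID}
If $G$ is bipartite and $d$-sparse, then $t(G,d)\ge t(G-e,d)$ for every edge $e$.
Moreover $t(G,d)\ge1$, with equality only for forests.
\end{theorem}

\noindent{\it Earlier work.} Finiteness is proved in \cite{KLS1} for $d$-sparse
chordal graphs, cycles and subdivisions, for most crowns, and for bipartite
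graphs with classes $U,W$ satisfying
\begin{equation}\label{EQ:OLD}
\sum_{w\in N(u)}\frac1{d-\deg w}\le1\qquad(u\in U).
\end{equation}
Theorem~\ref{THM:CODEG} contains this last result (Remark~\ref{REM:OLD}). For
$\Delta$-regular graphs, \eqref{EQ:OLD} requires $d\ge2\Delta$. The sequel
\cite{KLS2} treats general Markov spaces, and its general finiteness theorem also
concerns bipartite graphs with degree bounds on the two classes.

There is a parallel line of work on the complex variety defined by the
orthogonality equations \cite{CW}. It is relevant here because rational
singularities yield finite volumes (cf.~\cite{AA}). Kapon \cite{Kap} proved that
the singularities are rational once $d$ is of order $\Delta^4$. Tolosa Villarreal
\cite{TV} proved this when $d$ is at least the degeneracy plus the positive
matching decomposition number, a sum which is at least $2\Delta$ for regular
graphs. For complete graphs, sharp thresholds are due to Casabella and Sammartano
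\cite{CS} (primality) and Xie \cite{Xie} (rational singularities). These give
bounds in terms of the number of nodes. We work with real points only, and do
not use these results.

\medskip

\noindent{\it Methods.} We bound $t(G,d)$ by an integral over the symmetric
matrices supported on $E$. Such Fourier integrals for Wishart matrices appear in
\cite{PV,WMK}. If the integral diverges, we let its mass escape to the boundary
of a compactification, following the construction of conformal measures by
Patterson \cite{Pat} and Sullivan \cite{Sul}. The limit measure produces a
subspace of $\R^V$ that satisfies a system of rank inequalities, and the rest is
linear algebra and matroid theory. The proof of Theorem~\ref{THM:CODEG} adapts
the scaling method for design matrices \cite{BDWY,DSW}, with a scaling step that
goes back to Barthe \cite{Bar}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $d\ge3$, $n=|V|$, $m=|E|$, and $\Delta$ is the maximum degree. For
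$A\subseteq V$ put $\deg(A)=\sum_{v\in A}\deg v$ and $N(A)=\bigcup_{v\in A}N(v)$,
and let $\R^A\subseteq\R^V$ consist of the vectors supported in $A$. For a list of
vectors, $\Det$ is the square root of their Gram determinant. For $s>j\ge0$ let
\[
c_j(s)=\int_{\R^j}(1+|y|^2)^{-s/2}\,dy=\pi^{j/2}\,\frac{\Gamma((s-j)/2)}{\Gamma(s/2)}.
\]
Then $c_{j+1}(s)=c_1(s)c_j(s-1)$. We abbreviate $c_j=c_j(d)$.

\subsection{The measure}

Let $G$ be $d$-sparse, and order its nodes. Let $N^-(v)$ be the set of earlier
neighbors of $v$, and $j_v=|N^-(v)|$. Choose the vectors $x_v$ in this order,
each uniformly among the unit vectors orthogonal to $x_{N^-(v)}$. The resulting
{\it sequential ortho-homomorphism} is almost surely in general position
\cite{LSS}. The measure $\varphi_G$ has density
$\prod_v c_1^{j_v}/\big(c_{j_v}\Det(x_{N^-(v)})\big)$ with respect to the law of
$x$, and it does not depend on the ordering \cite{KLS1}. Thus
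\begin{equation}\label{EQ:T}
t(G,d)=\frac{c_1^m}{\prod_v c_{j_v}}\ \E\prod_{v\in V}\frac1{\Det(x_{N^-(v)})}.
\end{equation}
This quantity is multiplicative over components, and equals $1$ for forests. If
$G$ is bipartite with classes $U,W$, we may list $U$ first. Then $t(G,d)$ is a
positive constant times
\begin{equation}\label{EQ:BIP}
\E\prod_{w\in W}\frac1{\Det(x_{N(w)})},
\end{equation}
where the $x_u$ $(u\in U)$ are independent uniform points of $S^{d-1}$.

\subsection{Subspaces and matroids}\label{SEC:MAT}

Let $R$ be a subspace of $\R^V$, and let $\ell_v$ be the restriction of the $v$-th
coordinate function to $R^\perp$. Let $X_A$ be the span of $\{\ell_v:v\in A\}$, and
$X=X_V$. The forms $\ell_v$ define a matroid on $V$, with rank and nullity
\[
r(A)=\dim X_A,\qquad \nu(A)=|A|-r(A)=\dim(R\cap\R^A).
\]
We put $b_v=\nu(N(v))$. Two facts of Edmonds \cite{Edm} will be used.

\smallskip

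(M1) A vector $p\in\R_+^V$ satisfies $p(A)\le r(A)$ for all $A$ if and only if
there is a random independent set containing each $v$ with probability $p_v$.

\smallskip

(M2) For $y\in\R_+^V$ and $A\subseteq V$, the maximum of $p(A)$ over such vectors
$p\le y$ is $\min_{B\subseteq A}\big(r(B)+y(A\setminus B)\big)$.

\smallskip

If $p(A)=r(A)$, then the random set in (M1) almost surely contains a basis of $A$.

For $Y,Y'\subseteq X$, let $YY'$ be the space of quadratic forms on $R^\perp$
spanned by the products $ff'$ with $f\in Y$, $f'\in Y'$. Let $\II$ be the span of
the forms $\ell_u\ell_v$ $(uv\in E)$, and define
\[
\iota(A)=\dim(\II\cap X_AX)+\dim(\II\cap X_AX_A).
\]

\section{The main construction}

\subsection{A Fourier integral}

Let $\MM\cong\R^E$ be the space of symmetric $V\times V$ matrices $T$ with
$T_{uv}=0$ unless $uv\in E$. Put
\[
h(T)=\det(I+T^2)^{1/4},\qquad Z_G(s)=\int_{\MM}h(T)^{-s}\,dT.
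\]

\begin{lemma}\label{LEM:FOURIER}
For every $d$-sparse graph,
\[
t(G,d)\le\frac{c_1^m}{\prod_v c_{\deg v}}\,Z_G(d),
\]
with equality if $G$ is bipartite.
\end{lemma}

\begin{proof}
Let $g_v$ $(v\in V)$ be independent standard Gaussian vectors in $\R^d$, and let
$\gamma_\eps$ be the centered normal density on $\R$ with variance $\eps$. Consider
$F_\eps=\E\prod_{uv\in E}\gamma_\eps(g_u\cdot g_v)$. By Fourier inversion,
\begin{equation}\label{EQ:FEPS}
F_\eps=(2\pi)^{-m}\int_\MM \exp\Big(-\frac\eps2\sum_{uv\in E}T_{uv}^2\Big)
\prod_{\theta}(1-i\theta)^{-d/2}\,dT,
\end{equation}
where $\theta$ runs over the eigenvalues of $T$. The product has modulus
$h(T)^{-d}$, so $F_\eps\le(2\pi)^{-m}Z_G(d)$.

We now compute $F_\eps$ node by node. Let $B$ be a $d\times j$ matrix. Multiplying
the standard Gaussian measure by $\prod_{i}\gamma_\eps((B\T g)_i)$ gives
$(2\pi)^{-j/2}\det(\eps I+B\T B)^{-1/2}$ times the law of $(I+BB\T/\eps)^{-1/2}g$.
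Define recursively $y_v^\eps=(I+B_vB_v\T/\eps)^{-1/2}g_v$, where the columns of $B_v$
are the $y_u^\eps$ with $u\in N^-(v)$. Then
\begin{equation}\label{EQ:FSEQ}
F_\eps=(2\pi)^{-m/2}\,\E\prod_v\det(\eps I+B_v\T B_v)^{-1/2}.
\end{equation}
Let $y_v$ be the projection of $g_v$ onto the orthogonal complement of
$y_{N^-(v)}$. The directions $x_v=y_v/|y_v|$ form a sequential ortho-homomorphism,
so each list $y_{N^-(v)}$ is almost surely linearly independent. By induction,
$y_v^\eps\to y_v$ almost surely as $\eps\to0$.

The lengths $|y_v|$ are independent of each other and of the directions, and
$|y_v|$ has the $\chi$-distribution with $d-j_v$ degrees of freedom. It occurs in
$e_v=\deg v-j_v$ of the limiting determinants, and
$\E|y_v|^{-e_v}=(2\pi)^{-e_v/2}c_{\deg v}/c_{j_v}$. Fatou's lemma and \eqref{EQ:T} give
\[
\liminf_{\eps\to0}F_\eps\ge(2\pi)^{-m}c_1^{-m}\Big(\prod_vc_{\deg v}\Big)\,t(G,d),
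\]
which proves the inequality.

If $G$ is bipartite, the spectrum of $T$ is symmetric, and the product in
\eqref{EQ:FEPS} equals $h(T)^{-d}$. Listing one color class first, we make the
matrices $B_v$ independent of $\eps$. Monotone convergence then applies to both
\eqref{EQ:FEPS} and \eqref{EQ:FSEQ}, and gives equality.
\end{proof}

\subsection{Obstructions}

For $s>0$, we call a subspace $R\subseteq\R^V$ an {\it $s$-obstruction} for $G$ if

\smallskip

(O1) $R$ contains the range of a nonzero matrix in $\MM$;

\smallskip

(O2) $s\,\nu(A)+\iota(A)\le\deg(A)$ for every $A\subseteq V$;

\smallskip

(O3) whenever equality holds in (O2), we have $X=X_A\oplus X_{V\setminus A}$.

\begin{theorem}\label{THM:OBS}
If $Z_G(s)=\infty$, then $G$ has an $s$-obstruction. In particular, if $G$ is
$d$-sparse and $t(G,d)=\infty$, then $G$ has a $d$-obstruction.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{LEM:FOURIER}. Let
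$\sigma=\inf\{s':Z_G(s')<\infty\}$. Since $h(T)\ge(1+\|T\|^2)^{1/4}$, we have
$s\le\sigma<\infty$. Every $\sigma$-obstruction is an $s$-obstruction, so it is
enough to find one of the former.

\smallskip

\noindent{\it Step 1: the compactification.} Identify $T\in\MM$ with its graph
$\{(y,Ty):y\in\R^V\}$, and let $\LL$ be the closure of $\MM$ in the Grassmannian of
$n$-dimensional subspaces of $\R^V\oplus\R^V$. Then $\LL$ is compact, and $\MM$ is
open in it. For $\Lambda\in\LL$ put $R_\Lambda=\{z:(0,z)\in\Lambda\}$.

Any two vectors $(y,z),(y',z')\in\Lambda$ satisfy $y\cdot z'=y'\cdot z$. Hence the
projection of $\Lambda$ to the first summand is $R_\Lambda^\perp$, and
$q_\Lambda(y)=y\cdot z$ is a well-defined quadratic form on $R_\Lambda^\perp$.

If $\Lambda\notin\MM$, then $\Lambda=\lim T_j$ with $\|T_j\|\to\infty$, and we may
assume that $T_j/\|T_j\|\to T_0$. Since $(y,T_jy)/\|T_j\|\to(0,T_0y)$, the range of
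$T_0$ lies in $R_\Lambda$. So $R_\Lambda$ satisfies (O1).

For a positive diagonal matrix $D$ and $M\in\MM$, the linear map
\[
g:(y,z)\mapsto(D^{-1}y,\,Dz+MD^{-1}y)
\]
acts on $\LL$, and sends $T\in\MM$ to $gT=DTD+M$. These maps form a group, and
$R_{g\Lambda}=DR_\Lambda$. We write $D\Lambda$ and $\Lambda+M$ for the two special
cases. Note that $q_{\Lambda+M}=q_\Lambda+q_M$, where $q_M$ is the restriction of
$y\T My$ to $R_\Lambda^\perp$.

Let $\kappa(g,\Lambda)^2$ be $\det D$ times the factor by which $g$ multiplies
$n$-dimensional volume in $\Lambda$. Then $\kappa$ is positive and continuous, and
$\kappa(gg',\Lambda)=\kappa(g,g'\Lambda)\kappa(g',\Lambda)$. The map $y\mapsto(y,Ty)$
multiplies volume by $h(T)^2$, and therefore $\kappa(g,T)=h(gT)/h(T)$.

\smallskip

\noindent{\it Step 2: a measure on the boundary.} Let
$\psi_j=h^{-\sigma}\min(h^{1/j},L_jh^{-1/j})$ with a constant $L_j>0$. This function
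is integrable on $\MM$. As $L_j\to\infty$, its integral tends to
$Z_G(\sigma-1/j)=\infty$. So we can choose $L_j$ such that the probability measure
$\mu_j$ with density proportional to $\psi_j$ gives mass at most $1/j$ to
$\{\|T\|<j\}$. Let $\mu$ be a weak limit point of $(\mu_j)$ on $\LL$. Then
$\mu(\MM)=0$.

We have $\psi_j(gT)/\psi_j(T)=\kappa(g,T)^{-\sigma+\theta}$ with $|\theta|\le1/j$. For
fixed $g$, this tends to $\kappa(g,T)^{-\sigma}$ uniformly in $T$. The map
$T\mapsto gT$ has Jacobian $\prod_vD_{vv}^{\deg v}$. Changing variables and passing
to the limit, we get
\begin{equation}\label{EQ:CONF}
\int f\,d\mu=\Big(\prod_vD_{vv}^{\deg v}\Big)\int f(g\Lambda)\,\kappa(g,\Lambda)^{-\sigma}\,d\mu(\Lambda).
\end{equation}
This holds first for continuous $f$, and hence for all Borel $f\ge0$.

\smallskip

\noindent{\it Step 3: averaging over translations.} To $\Lambda\in\LL\setminus\MM$
attach the set functions $\nu$ and $\iota$ of $R_\Lambda$, and the lexicographically
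first $F\subseteq E$ for which $(\ell_u\ell_v:uv\in F)$ is a basis of $\II$. These
data take finitely many values. They are invariant under the group, since passing
from $R$ to $DR$ only rescales the forms $\ell_v$. Fix an invariant Borel set
$\Omega$ with $\mu(\Omega)>0$ on which they are constant. We regard $\R^F$ as a
subspace of $\MM$. For $\Lambda\in\Omega$, the map $M\mapsto q_M$ is an isomorphism
from $\R^F$ to $\II$.

For a large $K$, the set
\[
\Omega_0=\{\Lambda\in\Omega:\ \|q_\Lambda\|\le K,\ \ \|M\|\le K\|q_M\|\text{ for all }M\in\R^F\}
\]
has positive measure. For each $\Lambda$, the set of $M\in\R^F$ with
$\Lambda-M\in\Omega_0$ has diameter at most $2K^2$. So its Lebesgue measure is
bounded by a constant $C$.

Fix $A\subseteq V$. For $0<\eps<1$, let $D=D_\eps$ have entries $\eps$ on $A$ and $1$
elsewhere. Let $g_M$ be the group element $\Lambda\mapsto D(\Lambda+M)$, and put
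\[
\Phi_\eps(\Lambda)=\int_{\R^F}\kappa(g_M,\Lambda)^{-\sigma}\,dM.
\]
Let $\Omega'\subseteq\Omega$ be a Borel set defined by a condition on $R_\Lambda$
alone. Applying \eqref{EQ:CONF} first to $D$ and then to the translations, we obtain
\begin{align}
C\mu(\Omega')&\ge\eps^{\deg(A)}\int_{\R^F}\int\one_{\Omega_0}(\Lambda-M)\,
\one_{\Omega'}(D\Lambda)\,\kappa(D,\Lambda)^{-\sigma}\,d\mu(\Lambda)\,dM\nonumber\\
&=\eps^{\deg(A)}\int_{\Omega_0}\one_{\Omega'}(D\Lambda)\,\Phi_\eps(\Lambda)\,d\mu(\Lambda).
\label{EQ:AVE}
\end{align}

\noindent{\it Step 4: a pointwise estimate.} We claim that for every $\Lambda\in\Omega$,
\begin{equation}\label{EQ:POINT}
\liminf_{\eps\to0}\ \eps^{\sigma\nu(A)+\iota(A)}\,\Phi_\eps(\Lambda)>0.
\end{equation}
In this step constants may depend on $\Lambda$, but not on $\eps$ or $M$.

Choose a basis $(z_i)$ of $R=R_\Lambda$ whose first $\nu(A)$ members span $R\cap\R^A$.
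Put $\hat z_i=\eps^{-1}Dz_i$ for these, and $\hat z_i=Dz_i$ for the others. As
$\eps\to0$, the $\hat z_i$ converge to linearly independent vectors, each supported
in $A$ or in $V\setminus A$. So $DR$ converges to a subspace that is {\it split},
that is, a direct sum of subspaces of $\R^A$ and of $\R^{V\setminus A}$.

Choose a basis $(y_j)$ of $R^\perp$ in which all but the first $r(A)$ members
vanish on $A$. Put $e_j=1$ for $j\le r(A)$ and $e_j=0$ otherwise. The vectors
$\hat y_j=\eps^{e_j}D^{-1}y_j$ form a basis of $(DR)^\perp$, and they too converge to
linearly independent vectors.

Pick $w_j$ with $(y_j,w_j)\in\Lambda$. The vectors $(0,z_i)$ and $(y_j,w_j)$ form a
basis of $\Lambda$. Their images under $g_M$ span a volume $\eps^{\nu(A)-r(A)}$ times
that spanned by
\[
(0,\hat z_i)\quad\text{and}\quad(\hat y_j,\hat w_j),\qquad\text{where }
\hat w_j=\eps^{e_j}D(w_j+My_j).
\]
In computing the latter volume, we may replace $\hat w_j$ by its projection onto
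$(DR)^\perp$. This projection is bounded provided the numbers
\[
\hat y_i\cdot\hat w_j=\eps^{e_i+e_j}(q_\Lambda+q_M)(y_i,y_j)
\]
are bounded, where we identify a quadratic form with its symmetric bilinear form.
In that case $\kappa(g_M,\Lambda)^2=O(\eps^{|A|+\nu(A)-r(A)})=O(\eps^{2\nu(A)})$.

Forms in $X_AX$ vanish on $(y_i,y_j)$ when $e_i+e_j=0$, and forms in $X_AX_A$ vanish
when $e_i+e_j\le1$. So these numbers are bounded for
$q_M\in B_0+\eps^{-1}B_1+\eps^{-2}B_2$, where $B_0,B_1,B_2$ are the unit balls of
$\II$, $\II\cap X_AX$ and $\II\cap X_AX_A$. This set has volume at least a constant
times $\eps^{-\iota(A)}$, which proves \eqref{EQ:POINT}.

\smallskip

\noindent{\it Step 5: conclusion.} Take $\Omega'=\Omega$ in \eqref{EQ:AVE}. By
\eqref{EQ:POINT} and Fatou's lemma, $\sigma\nu(A)+\iota(A)\le\deg(A)$. This is (O2).

Suppose that equality holds. Let $\Omega'$ consist of those $\Lambda\in\Omega$ for
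which $R_\Lambda$ is within distance $\delta$ of the compact set of split subspaces
of the same dimension. For each $\Lambda\in\Omega_0$, we have $D_\eps\Lambda\in\Omega'$
for small $\eps$. So Fatou's lemma bounds $\mu(\Omega')$ below by a positive number
independent of $\delta$. Letting $\delta\to0$, we find that some $R_\Lambda$ with
$\Lambda\in\Omega$ is split. Thus $\nu(A)+\nu(V\setminus A)=\nu(V)$ throughout $\Omega$,
which is equivalent to $X=X_A\oplus X_{V\setminus A}$.

Hence $R_\Lambda$ is a $\sigma$-obstruction for every $\Lambda\in\Omega$.
\end{proof}

\subsection{Products of linear forms}

To use (O2), we need lower bounds on $\iota$.

\begin{lemma}\label{LEM:PROD}
Let $f_1,\dots,f_p\in X$ be linearly independent, and let $f_1,\dots,f_\alpha$ be a
basis of $X_A$. Let $Y_i\subseteq X$ be subspaces with $f_iY_i\subseteq\II$. If either
$p=\alpha$, or $Y_i\subseteq X_A$ for all $i$, then $\iota(A)\ge\sum_i\dim Y_i$.
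\end{lemma}

\begin{proof}
Let $i_1=\dim(\II\cap X_AX)$ and $i_2=\dim(\II\cap X_AX_A)$. Put $Y_i'=Y_i\cap X_A$ for
$i\le\alpha$, and $Y_i'=0$ for $i>\alpha$. In both cases of the lemma, the images of
the spaces $f_iY_i$ in $X_AX/X_AX_A\cong X_A\otimes(X/X_A)$ form a direct sum, and the
$i$-th has dimension $\dim Y_i-\dim Y_i'$. So
\[
i_1-i_2\ge\sum_i(\dim Y_i-\dim Y_i').
\]
It remains to show that $2i_2\ge\sum_i\dim Y_i'$.

For $i\le\alpha$, let $Z_i$ be the span of $f_1,\dots,f_{i-1}$. Reduction modulo the
ideal generated by $Z_i$ kills $f_jY_j'$ for $j<i$. It maps $f_iY_i'$ onto a space
of dimension $\dim Y_i'-\dim(Y_i'\cap Z_i)$. Hence
\[
i_2\ge\sum_{i\le\alpha}\big(\dim Y_i'-\dim(Y_i'\cap Z_i)\big).
\]
The same holds with $Z_i$ replaced by the span $Z_i'$ of $f_{i+1},\dots,f_\alpha$. Add
the two inequalities, and use that $Z_i\cap Z_i'=0$.
\end{proof}

\begin{corollary}\label{COR:ROW}
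If $R$ is a $d$-obstruction, $A\subseteq V$, and $J$ is a basis of $A$, then
\begin{equation}\label{EQ:ROW}
\sum_{v\in A\setminus J}(d-\deg v)\le\sum_{v\in J}b_v.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{LEM:PROD} to the forms $\ell_v$ and the spaces $X_{N(v)}$, for
$v\in J$. It gives $\iota(A)\ge\sum_{v\in J}(\deg v-b_v)$. Substitute this in (O2).
\end{proof}

\section{Finiteness}

\subsection{Sparse graphs}

Sparsity enters through the following lemma. For $A\subseteq V$, put
\[
\omega(A)=\sum_{w\in V}\nu(N(w)\cap A).
\]

\begin{lemma}\label{LEM:EAR}
Let $G$ be $k$-sparse and let $R\subseteq\R^V$ be any subspace. Every $A\subseteq V$
has a subset $A'$ with $\omega(A)+|A'|\le k\,\nu(A')$.
\end{lemma}

\begin{proof}
Take a maximal $A'\subseteq A$ with $\omega(A')+|A'|\le k\nu(A')$; the empty set
satisfies this inequality. We show that $\omega(A')=\omega(A)$.

Suppose not. Then for some $w$ there is a vector of $R$ supported in $N(w)\cap A$
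but not in $A'$. Choose a minimal set $S\subseteq(N(w)\cap A)\setminus A'$ with
$\nu(A'\cup S)>\nu(A')$. Then $\nu(A'\cup S)=\nu(A')+1$. Moreover, every vector of
$R\cap\R^{A'\cup S}$ outside $\R^{A'}$ is nonzero at all nodes of $S$.

When $S$ is added to $A'$, the term $\nu(N(u)\cap A')$ therefore grows by at most
$1$, and it grows only if $S\subseteq N(u)$. The set $S$ has a common neighbor $w$,
so by sparsity it has at most $k-|S|$ of them. Thus $\omega(A')+|A'|$ grows by at most
$k$, contradicting the maximality of $A'$.
\end{proof}

\begin{prop}\label{PROP:SPARSE}
If a $k$-sparse graph has a $d$-obstruction, then $d\le\Delta+(\sqrt k-1)^2$.
\end{prop}

\begin{proof}
Let $z$ be the maximum of $\nu(A)/|A|$ over nonempty sets, and let $A$ attain it.
By (O1), $z>0$. We have $r(B)\ge(1-z)|B|$ for all $B$, with equality for $B=A$. By
(M1), there is a random independent set $J\subseteq V$ that contains each node with
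probability $1-z$, and it contains a basis of $A$.

Apply the second case of Lemma~\ref{LEM:PROD} to the forms $\ell_w$ and the spaces
$X_{N(w)\cap A}$, for $w\in J$. Taking expectations,
\[
\iota(A)\ge(1-z)\sum_{w\in V}r(N(w)\cap A)=(1-z)\big(\deg(A)-\omega(A)\big).
\]
So (O2) yields $dz|A|\le z\deg(A)+(1-z)\omega(A)$. By Lemma~\ref{LEM:EAR},
\[
\omega(A)\le(kz-1)|A'|\le\max(kz-1,0)\,|A|.
\]
Divide by $z|A|$, and note that $(1-z)(k-1/z)=k+1-kz-1/z\le(\sqrt k-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:SPARSE}]
A $k$-sparse graph has $\Delta\le k-1$, so $\Delta+(\sqrt k-1)^2\le2k-2\sqrt k$. The
``if'' part follows from Theorem~\ref{THM:OBS} and Proposition~\ref{PROP:SPARSE}.

Now let $k\le d\le2k-2\sqrt k$, and let $G$ be $K_{k,k}$ minus a perfect matching.
This graph is $k$-sparse. Put $a=\lfloor d/2\rfloor$, so that $a<k$. The inequality
$(2k-d)^2\ge4k$ says that $d^2/4\ge k(d-k+1)$. Hence
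$a(d-a)=\lfloor d^2/4\rfloor\ge k(d-k+1)$, or equivalently,
\begin{equation}\label{EQ:COUNT}
k(k-1-a)\ge(d-a)(k-a).
\end{equation}
In \eqref{EQ:BIP}, let $\mathcal E_\eps$ be the event that all $k$ vectors $x_u$ lie
within distance $\eps$ of the span of the first $a$ of them. Its probability has
order $\eps^{(d-a)(k-a)}$. On this event, each of the $k$ determinants is
$O(\eps^{k-1-a})$. By \eqref{EQ:COUNT}, the contribution of $\mathcal E_\eps$ to the
expectation \eqref{EQ:BIP} is bounded away from $0$, although its probability tends
to $0$. So the expectation is infinite.
\end{proof}

\subsection{Common neighbors}

We prove slightly more than Theorem~\ref{THM:CODEG} requires, for use in the next
section.

\begin{prop}\label{PROP:CODEG}
Let $\Delta<d$, let $R$ be a $d$-obstruction, and let $V^+=\{u:b_u>0\}$. Then there
are no weights $a_v>0$ satisfying
\begin{equation}\label{EQ:CODEG2}
a\big(N(v)\cap N(w)\cap V^+\big)\le(d-\deg v)\,a_v\qquad\text{for all }v\ne w.
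\end{equation}
\end{prop}

\begin{proof}
Put $\lambda_v=d-\deg v>0$ and $y_v=\lambda_v/(\lambda_v+b_v)$. We first show that
$y(A)\le r(A)$ for all $A$. Otherwise, choose $A$ maximizing $y(A)-r(A)$. By (M1) and
(M2), there is a random basis of $A$ with marginals $p_v\le y_v$, and
$p(A)=r(A)<y(A)$. Averaging \eqref{EQ:ROW} over this basis gives
\[
0\ge\sum_{v\in A}\big((1-p_v)\lambda_v-p_vb_v\big)=\sum_{v\in A}(\lambda_v+b_v)(y_v-p_v)>0,
\]
which is absurd. By (M1), it follows that there is a random basis of $V$ with
marginals $p_v\ge y_v$.

Next we rescale $R$. Let the columns of a matrix $Y$ be a basis of $R^\perp$. For
$\theta\in\R^V$ put $D_\theta={\rm diag}(e^{\theta_v/2})$. By the Cauchy--Binet formula,
\[
f(\theta)=\log\det(Y\T D_\theta^2Y)-p\cdot\theta
=\log\sum_{J}(\det Y_J)^2e^{\theta(J)}-p\cdot\theta,
\]
where $J$ runs over the bases of $V$. Since $\max_J\theta(J)\ge p\cdot\theta$, the
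smooth function $f$ is bounded below. So its gradient tends to $0$ along some
sequence. This gradient is the diagonal of the orthogonal projection onto
$D_\theta R^\perp=(D_\theta^{-1}R)^\perp$, minus $p$.

Let $R'$ be a limit point of the subspaces $D_\theta^{-1}R$ along that sequence. Then
$R'\ne0$, and $\dim(R'\cap\R^{N(u)})\ge b_u$ for all $u$. The projection onto $R'$ has
diagonal entries $1-p_v\le b_v/(\lambda_v+b_v)$. Consequently,
\begin{equation}\label{EQ:SPREAD}
\lambda_v\xi_v^2\le b_v\sum_{w\ne v}\xi_w^2\qquad(\xi\in R',\ v\in V).
\end{equation}
In particular, not all $b_v$ vanish.

Suppose that weights satisfying \eqref{EQ:CODEG2} exist. Let $\Pi_u$ be the
orthogonal projection onto a $b_u$-dimensional subspace of $R'\cap\R^{N(u)}$, and put
$S=\sum_ua_u\Pi_u$. Then $\tr\,S=\sum_ua_ub_u>0$. For $w\ne v$, the entry
$(\Pi_u)_{vw}$ vanishes unless $u\in N(v)\cap N(w)\cap V^+$. By Cauchy--Schwarz and
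\eqref{EQ:CODEG2},
\[
S_{vw}^2\le\lambda_va_v\sum_ua_u(\Pi_u)_{vw}^2.
\]
Let $v$ be a node with $S_{vv}>0$. Summing over $w\ne v$ and using $\Pi_u^2=\Pi_u$,
\[
\sum_{w\ne v}S_{vw}^2\le\lambda_va_v\sum_ua_u\big((\Pi_u)_{vv}-(\Pi_u)_{vv}^2\big)
<\lambda_va_vS_{vv}.
\]
The $v$-th column of $S$ lies in $R'$, so \eqref{EQ:SPREAD} gives $b_v>0$ and
$S_{vv}<a_vb_v$. Summing over all such $v$, we get $\tr\,S<\tr\,S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:CODEG}]
By Theorem~\ref{THM:OBS} and Proposition~\ref{PROP:CODEG}, only $d$-sparsity remains
to be checked. Stars are handled by the degree bound. Let $A$ and $B$ be the classes
of a complete bipartite subgraph, with $|A|,|B|\ge2$. Summing \eqref{EQ:CODEG} over
$v\in A$ gives $|A|\,a(B)\le(d-|B|)\,a(A)$. Multiplying by the symmetric inequality,
we get $|A||B|\le(d-|A|)(d-|B|)$, that is, $|A|+|B|\le d$.
\end{proof}

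\begin{remark}\label{REM:OLD}
Suppose that \eqref{EQ:OLD} holds and that there are no isolated nodes. Put $a_u=1$
on $U$ and $a_w=\deg w/(d-\deg w)$ on $W$. Then $a(N(v))\le(d-\deg v)a_v$ for every
node $v$. Theorem~\ref{THM:CODEG} asks for this bound only on the intersection of two
neighborhoods.
\end{remark}

\subsection{Dimension four}

One family of graphs needs a direct computation. For $j\ge2$, the {\it necklace}
$G_j$ consists of $2j$ pairs of nodes arranged in a cycle, where consecutive pairs
are joined alternately by a $K_{2,2}$ and by a perfect matching. The necklace $G_2$
is the cube.

\begin{lemma}\label{LEM:NECK}
For $j\ge3$, the density $t(G_j,4)$ is finite.
\end{lemma}

\begin{proof}
Let $x_i,x_i'$ (indices modulo $j$) be the vectors assigned to one color class, and
let $L_i$ be the plane spanned by $x_i$ and $x_i'$. The integrand in \eqref{EQ:BIP} is
\[
\prod_i\frac1{\Det(x_i,x_i')^2\ \dist(x_{i+1},L_i)\ \dist(x'_{i+1},L_i)}.
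\]
The angle $\alpha$ between two random points of $S^3$ has density proportional to
$\sin^2\alpha$. So, up to a constant, weighting by $\Det(x_i,x_i')^{-2}$ amounts to
choosing $L_i$ uniformly, and then $x_i,x_i'$ independently and uniformly on its unit
circle. Thus $t(G_j,4)$ is a constant times $\E\prod_iK_i^2$. Here the planes are
independent and uniform, and $K_i\ge1$ is the average of $1/\dist(x,L_i)$ over unit
vectors $x\in L_{i+1}$.

Let $\theta_1\ge\theta_2$ be the principal angles between $L_i$ and $L_{i+1}$, and put
$s_l=\sin\theta_l$. Then
\[
K_i=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{\sqrt{s_1^2\cos^2\phi+s_2^2\sin^2\phi}}
\le\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{|s_1\cos\phi|^{3/4}|s_2\sin\phi|^{1/4}}
=Cs_1^{-3/4}s_2^{-1/4}.
\]
For two random planes in $\R^4$, the density of $(\theta_1,\theta_2)$ is proportional
to $s_1^2-s_2^2$ \cite{Jam}. Hence
$\E K_i^3\le C'\iint s_1^{-1/4}s_2^{-3/4}\,d\theta_1d\theta_2<\infty$.

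By considering the smallest factor and using $j\ge3$, we see that
$\prod_iK_i^2\le\sum_l\prod_{i\ne l}K_i^3$. By rotation invariance, any $j-1$ of the
$K_i$ are independent. So the right side has finite expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:FOUR}]
The cube has infinite density by \cite{KLS1}; this is also the case $k=d=4$ of the
example in the proof of Theorem~\ref{THM:SPARSE}. Conversely, let $G$ be connected and
$4$-sparse, with $t(G,4)=\infty$. Then $\Delta\le3$, $G$ contains no $K_{2,3}$, and $G$
has a $4$-obstruction $R$. We must show that $G$ is the cube.

Applying \eqref{EQ:ROW} to singletons shows that no $\ell_v$ is zero. Call two nodes
{\it parallel} if their forms are proportional. We have $b_v\le2$, with equality only
if $N(v)$ consists of three parallel nodes.

For a parallel class $A$, \eqref{EQ:ROW} gives $|A|-1\le b_v$ for every $v\in A$. So
$|A|\le3$. If $|A|=3$ and $v\in A$, then $N(v)$ is a class of size $3$. By the same
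reasoning, each of its nodes has neighborhood $A$. This yields a $K_{3,3}$, which is
impossible. So all classes have size at most $2$, and $b_v\le1$ for all $v$. Now
\eqref{EQ:ROW} implies
\begin{equation}\label{EQ:HALF}
|A|\le2r(A)\qquad(A\subseteq V).
\end{equation}

\begin{claim}\label{CL:LINE}
If a set $A$ with $|A|=4$ and $r(A)=2$ contains three pairwise nonparallel nodes,
then $G$ is the cube.
\end{claim}

Every node of $A$ belongs to one basis of $A$ and misses another. So \eqref{EQ:ROW}
forces $\deg v=3$ and $b_v=1$ on $A$, and each $Y_v=X_{N(v)}$ has dimension $2$.
Lemma~\ref{LEM:PROD} gives $\iota(A)\ge4$. Hence equality holds in (O2), and
$X=X_A\oplus X_{V\setminus A}$ by (O3).

Write $Y_v=Y_v'\oplus Y_v''$, where $Y_v'=X_{N(v)\cap A}$ and $Y_v''=X_{N(v)\setminus A}$,
and put $k_v=\dim Y_v'$. Then
\begin{equation}\label{EQ:SPLIT}
4=\iota(A)\ge\dim\sum_{v\in A}\ell_vY_v''+2\dim\sum_{v\in A}\ell_vY_v'.
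\end{equation}
For nonparallel $u,v\in A$, the right side is at least $4-k_u-k_v+2\max(k_u,k_v)$. So
all the $k_v$ are equal, and by \eqref{EQ:SPLIT} all the spaces $\ell_vY_v'$ coincide. A
nonzero quadratic form cannot have three nonproportional linear factors, so $k_v=0$.
Thus $N(A)\cap A=\emptyset$.

Now $\sum_v\ell_v\otimes Y_v\subseteq X_A\otimes X_{V\setminus A}$ has dimension $4$. For
pairwise nonparallel $u,v,w\in A$, this means that
$\ell_w\otimes Y_w\subseteq\ell_u\otimes Y_u+\ell_v\otimes Y_v$, whence
$Y_w\subseteq Y_u\cap Y_v$. So all the $Y_v$ are equal, $r(N(A))=2$, and $|N(A)|\le4$ by
\eqref{EQ:HALF}. Since $12$ edges leave $A$ and $G$ is connected, $G$ is a $3$-regular
bipartite graph on $4+4$ nodes. This is the cube, and the claim is proved.

\smallskip

Suppose from now on that $G$ is not the cube. By Claim~\ref{CL:LINE}, every $4$-set of
rank $2$ consists of two parallel pairs.

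\smallskip

\noindent{\it Case 1: there are no parallel pairs.} If $b_u>0$, then $N(u)$ is a
$3$-set of rank $2$. If two such nodes had two common neighbors, the union of their
neighborhoods would be a $4$-set of rank $2$, which is impossible. So
\eqref{EQ:CODEG2} holds with equal weights, contradicting
Proposition~\ref{PROP:CODEG}.

\smallskip

\noindent{\it Case 2: there is a parallel pair $P=\{u,u'\}$.} By \eqref{EQ:ROW}, both
nodes have degree $3$. Since there is no $K_{2,3}$, we have $|N(P)|\ge4$, and so
$r(N(P))\ge2$. As $\ell_uX_{N(P)}\subseteq\II$, we have $\iota(P)\ge r(N(P))$, with strict
inequality if $uu'\in E$. On the other hand, (O2) gives $\iota(P)\le2$. It follows that
$N(P)$ is disjoint from $P$ and has rank $2$. By \eqref{EQ:HALF} it has four nodes, so
it consists of two other parallel pairs.

By connectivity, $V$ is partitioned into cyclically arranged parallel pairs $P_i$ with
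$N(P_i)=P_{i-1}\cup P_{i+1}$. Let $\rho_i\in R$ have support $P_i$. These vectors span
$R$, since $\dim R\le n/2$ by \eqref{EQ:HALF}. The matrix in (O1) is then a linear
combination of the matrices $\rho_i\rho_j\T$. So some two consecutive pairs are joined by
a $K_{2,2}$.

Each pair is incident with six edges, so the pairs are joined alternately by four and
by two edges. In the second case the two edges cover both pairs. Thus $G$ is a
necklace other than the cube, contradicting Lemma~\ref{LEM:NECK}.
\end{proof}

\section{Sidorenko's inequality}

\begin{proof}[Proof of Theorem~\ref{THM:SID}]
Let $e=uw$, $k=\deg u-1$ and $l=\deg w-1$. A matrix $T\in\MM$ consists of the entry
$b=T_{uw}$, the vectors $\xi\in\R^{N(u)\setminus\{w\}}$ and
$\eta\in\R^{N(w)\setminus\{u\}}$ forming the rest of rows $u$ and $w$, and a matrix $T'$
on the remaining nodes.

Put $Q=(I+T'^2)^{-1}$, so that $(I+iT')^{-1}=Q-iT'Q$. Since $G$ is bipartite, $Q$
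preserves the coordinate subspaces of the two color classes, and $T'Q$ interchanges
them. The Schur complement of $I+iT'$ in $I+iT$ is therefore
\[
\begin{pmatrix}1+\xi\T Q\xi& i(b-\beta)\\ i(b-\beta)&1+\eta\T Q\eta\end{pmatrix},
\qquad\text{where }\beta=\xi\T T'Q\eta.
\]
Let $P=(1+\xi\T Q\xi)(1+\eta\T Q\eta)$. As $h(T)^2=|\det(I+iT)|$, we get
\[
h(T)^{-d}=h(T')^{-d}\big(P+(b-\beta)^2\big)^{-d/2}.
\]
Let $Q_u$ and $Q_w$ be the principal submatrices of $Q$ on $N(u)\setminus\{w\}$ and
$N(w)\setminus\{u\}$, and put
\[
K=\int h(T')^{-d}(\det Q_u\det Q_w)^{-1/2}\,dT'.
\]
Integration over $b$ removes $\beta$ and leaves $c_1P^{-(d-1)/2}$. Integrating next over
$\xi$ and $\eta$, we obtain
\[
Z_G(d)=c_1\,c_k(d-1)\,c_l(d-1)\,K=\frac{c_{k+1}c_{l+1}}{c_1}\,K.
\]
For $G-e$ we set $b=0$ instead, and use $P+\beta^2\ge P$. This gives
\begin{equation}\label{EQ:DROP}
Z_{G-e}(d)\le c_kc_l\,K.
\end{equation}
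By the equality case of Lemma~\ref{LEM:FOURIER}, these two relations say that
$t(G-e,d)\le t(G,d)$. Deleting all edges one by one, we get $t(G,d)\ge1$.

If $G$ has a cycle, then by monotonicity we may assume that $G$ is a cycle. In this
case $\beta$ is a nonzero rational function, since its expansion at $0$ contains, up to
sign, the product of the entries along the path $G-e$. As $Z_{G-e}(d)$ is finite,
\eqref{EQ:DROP} is strict. Hence $t(G,d)>t(G-e,d)=1$.
\end{proof}

\section{Open problems}

\begin{problem}
Characterize the $d$-sparse graphs with $t(G,d)<\infty$ for $d\ge5$. Is there, for every
$d$, a finite list of forbidden subgraphs? For $d=4$, the list consisting of $K_{1,4}$,
$K_{2,3}$ and the cube describes the $4$-sparse graphs of finite density.
\end{problem}

\begin{problem}
The converse of Theorem~\ref{THM:OBS} is false. In a necklace, the vectors whose entries
sum to zero on each pair form a $4$-obstruction, although the density is finite for
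$j\ge3$. Can further conditions be added to (O1)--(O3) to give an exact criterion for
bipartite graphs?
\end{problem}

\begin{problem}
Does the complex variety of orthogonal representations have rational singularities in
the ranges of Theorems~\ref{THM:SPARSE} and~\ref{THM:CODEG}?
\end{problem}

\end{document}
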